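\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\mc}{\mathcal}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cen}{\mathrm{cen}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[Density of Characters]{Density of characters in the C$^\ast$-algebras of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


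\keywords{Compact quantum groups, characters, class functions, amenable traces, property (T).}
\thanks{2020 \textit{Mathematics Subject Classification:} 46L67 (Primary); 46L06, 22D55 (Secondary)}

\begin{abstract}
Woronowicz asked whether the characters of a compact quantum group span a dense subspace of its continuous class functions. We show that the answer is negative for full C$^\ast$-algebras, already for a quantum permutation group. The example belongs to a family in which density is equivalent to the existence of a certain amenable trace. Using an averaging argument, we prove that density does hold in the full C$^\ast$-algebras of $O_N^+$, $U_N^+$ and $S_N^+$. We also prove it for all $q$-deformations of compact semisimple Lie groups.
\end{abstract}
\maketitle

\section{Introduction} \label{section_intro}

In \cite{Wo}, Woronowicz extended the Peter--Weyl theory, and with it the theory of characters, to compact matrix quantum groups. If $(A,\Delta)$ is a compact quantum group and $\sigma$ is the flip on the minimal tensor product $A \otimes A$, then the \textit{class functions} are the elements of the C$^\ast$-algebra
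\begin{equation} \label{eqn_cen}
A_\cen = \{x \in A : \Delta(x) = \sigma\Delta(x)\}.
\end{equation}
For a compact group this condition reads $x(gh) = x(hg)$. Every character is a class function, so the closed linear span $A_\ch$ of the characters is contained in $A_\cen$, and for compact groups the two algebras coincide. Woronowicz proved that the class functions in the dense Hopf $\ast$-subalgebra of $A$ are the linear combinations of characters \cite[Proposition 5.11]{Wo}, and he raised the question of whether
\begin{equation} \label{eqn_question}
A_\cen = A_\ch
\end{equation}
holds in general (see also the discussion in \cite{AlCr, Le}).

The algebra $A_\ch$ has since become a basic tool. In \cite[Theorem 3.7]{Br}, Brannan showed by an averaging argument that, for a quantum group of Kac type, every state on $A_\ch$ produces a completely positive central multiplier. Applied to the full C$^\ast$-algebra of the free orthogonal quantum group $O_N^+$, this gave the Haagerup property. On the question \eqref{eqn_question} itself there are two main results. Lemeux \cite{Le} used the same averaging to prove it for the \textit{reduced} C$^\ast$-algebra of a quantum group of Kac type. Alaghmandan and Crann \cite{AlCr} proved its von Neumann algebraic version, weak$^\ast$ density, for all compact quantum groups. One can also deduce \eqref{eqn_question} in the reduced algebra whenever the identity is a point-norm limit of finite rank central multipliers, as in \cite{DeFrYa}. All of these results take place in the regular representation. To our knowledge, the question has remained open for \textit{full} C$^\ast$-algebras, even in the Kac case, and no counterexample has been recorded for any completion.

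In this paper we answer Woronowicz's question in the negative. We construct a quantum permutation group whose full C$^\ast$-algebra contains a projection which is a class function and lies at distance $1/2$ from $A_\ch$ (Theorem \ref{thm_counterexample}). More precisely, to each discrete group $\Sigma$ with a central element $z$ of order two we attach a compact quantum group of Kac type. We prove that its full C$^\ast$-algebra satisfies \eqref{eqn_question} if and only if $C^*(\Sigma)$ has an amenable trace $\tau$ with $\tau(z) = -1$ (Theorem \ref{thm_criterion}). If $\Sigma$ has property (T), this happens exactly when $z$ survives in a finite quotient, and Deligne's central extensions of $\Sp_4(\Z)$ show that it need not.

The criterion comes from carrying the averaging of \cite{Br} over to the full C$^\ast$-algebra, with the Haar trace replaced by an arbitrary trace $\tau$. This yields a completely positive left inverse of the coproduct, defined on the \textit{maximal} tensor product. It descends to the minimal tensor product, where \eqref{eqn_cen} is formulated, when $\tau$ is amenable. As a consequence, in the Kac case $A_\ch$ is always the algebra of class functions for the maximal tensor product, and \eqref{eqn_question} holds under Kirchberg's factorization property. This covers the full C$^\ast$-algebras of $O_N^+$, $U_N^+$ and $S_N^+$. Outside the Kac case, we prove \eqref{eqn_question} for the reduced C$^\ast$-algebra of every quantum group with the fusion rules of a compact connected Lie group. We do not decide the question for the reduced C$^\ast$-algebra of an arbitrary quantum group of non-Kac type (see Remark \ref{rem_open}).

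Two of our ingredients are borrowed. Averaging against the Haar trace goes back to Haagerup and to Kraus and Ruan \cite{KrRu}, and versions of it appear in \cite{Br, CiFrKu, DaKrVo, FrSkWa}. The use of property (T) to pass from the minimal tensor product to finite dimensional representations is the mechanism behind Kirchberg's theorem \cite{Ki}.

Section \ref{section_prelims} fixes notation. In Section \ref{section_averaging} we prove the averaging theorem and derive the positive results for full C$^\ast$-algebras. Section \ref{section_counter} contains the density criterion and the counterexample. In Section \ref{section_reduced} we show that \eqref{eqn_question} fails for a completion of $O_N^+$ lying between the reduced and the full one, and we then treat the quantum groups with Lie type fusion rules.

\section{Preliminaries and Notation} \label{section_prelims}

Our references are \cite{NeTu} for compact quantum groups and \cite{BrOz} for tensor products and traces. The symbols $\otimes$, $\otimes_{\max}$ and $\otimes_{\mathrm{alg}}$ stand for the minimal, maximal and algebraic tensor products, and $\sigma$ is the flip on any of them. We abbreviate ``unital completely positive'' to UCP.

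Let $\G$ be a compact quantum group (CQG) with Hopf $\ast$-algebra $\mc A$, coproduct $\Delta$, counit $\epsilon$, coinverse $\kappa$ and Haar state $h$. We choose representatives $U^\alpha = [u^\alpha_{ij}]_{1 \le i,j \le d_\alpha}$, $\alpha \in \A$, of the irreducible unitary corepresentations. Their entries form a linear basis of $\mc A$, and
\[
\Delta(u^\alpha_{ij}) = \sum_k u^\alpha_{ik} \otimes u^\alpha_{kj}, \qquad \kappa(u^\alpha_{ij}) = (u^\alpha_{ji})^*.
\]
The irreducible characters $\chi_\alpha = \sum_i u^\alpha_{ii}$ are orthonormal in the GNS space $L^2(\G)$ of $h$. We write $x \mapsto \hat x$ for the GNS map.

\begin{defn}
A \textit{completion} of $\G$ is a C$^\ast$-algebra $A$ containing $\mc A$ as a dense $\ast$-subalgebra, such that $\Delta$ extends to a $\ast$-homomorphism $A \to A \otimes A$. For such an $A$, we define $A_\cen$ by \eqref{eqn_cen}, and we let $A_\ch$ be the closed linear span of $\{\chi_\alpha : \alpha \in \A\}$.
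\end{defn}

Thus $A_\ch \subseteq A_\cen$ are unital C$^\ast$-subalgebras of $A$. There are two canonical completions. The \textit{full} C$^\ast$-algebra $C_u(\G)$ is the enveloping C$^\ast$-algebra of $\mc A$. The \textit{reduced} C$^\ast$-algebra $C_r(\G)$ is the closure of $\mc A$ in $B(L^2(\G))$, and $h$ is faithful on it. They agree precisely when $\G$ is co-amenable, and otherwise $C_r(\G)$ has no one-dimensional representation \cite{BeMuTu}. For $A = C_u(\G)$, universality also gives an extension of the coproduct to a $\ast$-homomorphism
\[
\Delta_{\max} : A \to A \otimes_{\max} A.
\]

Recall that $\G$ is of \textit{Kac type} if $\kappa^2 = \id$, or equivalently if $h$ is a trace. In that case $\kappa$ extends to a $\ast$-antiautomorphism of $C_u(\G)$, and
\begin{equation} \label{eqn_orth}
h\big(u^\alpha_{ij}(u^\beta_{kl})^*\big) = d_\alpha^{-1}\delta_{\alpha,\beta}\delta_{i,k}\delta_{j,l}.
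\end{equation}
For a discrete group $\Sigma$, the group algebra $\C[\Sigma]$ with $\Delta_\Sigma(s) = s \otimes s$ and $\kappa(s) = s^{-1}$ defines a CQG $\widehat\Sigma$ of Kac type. Its full C$^\ast$-algebra is $C^*(\Sigma)$, and $\sigma\Delta_\Sigma = \Delta_\Sigma$.

By a \textit{trace} on a unital C$^\ast$-algebra $A$ we mean a tracial state $\tau$. Left and right multiplication on the GNS space of $\tau$ commute, so $a \otimes b^{\mathrm{op}} \mapsto \tau(ab)$ always defines a state on $A \otimes_{\max} A^{\mathrm{op}}$.

\begin{defn} \label{defn_amenable}
The trace $\tau$ is \textit{amenable} if this state factors through $A \otimes A^{\mathrm{op}}$ (see \cite[Theorem 6.2.7]{BrOz}). A CQG $\G$ of Kac type has the \textit{factorization property} if $h$ is an amenable trace on $C_u(\G)$ \cite{BhWa}.
\end{defn}

It is immediate from the definition that every trace on a finite dimensional algebra is amenable. It is also immediate that amenability is preserved under composition with unital $\ast$-homomorphisms, and under restriction to a direct summand on which $\tau$ is supported.

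\section{Averaging on the Full C$^\ast$-Algebra of a Compact Quantum Group of Kac Type} \label{section_averaging}

Throughout this section, $\G$ is a CQG of Kac type and $A = C_u(\G)$. The averaging in \cite{Br} rests on a left inverse of the coproduct of $L^\infty(\G)$, obtained from the trace-preserving conditional expectation onto its range. No such expectation is available for $A$, so we construct a left inverse by slicing instead.

\begin{notat}
For a trace $\tau$ on $A$, put $\mu_\tau(a \otimes b) = \tau(a\kappa(b))$. Since $\kappa$ identifies $A$ with $A^{\mathrm{op}}$, this is a state on $A \otimes_{\max} A$, and it factors through $A \otimes A$ if and only if $\tau$ is amenable. We define UCP maps
\begin{align*}
\Lambda_\tau &= (\id \otimes \mu_\tau) \circ (\Delta_{\max} \otimes \id) : A \otimes_{\max} A \to A, \\
E_\tau &= \Lambda_\tau \circ \sigma \circ \Delta_{\max} : A \to A.
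\end{align*}
\end{notat}

For a compact group and $\tau$ a probability measure on it, $E_\tau$ is the average of the conjugation action against $\tau$. The next theorem says to what extent class functions remain invariant under conjugation in the quantum case.

\begin{thm} \label{thm_averaging}
Let $\tau$ be a trace on $A$.
\begin{enumerate}
\item For every unitary corepresentation $[u_{ij}]$ with entries in $\mc A$,
\begin{equation} \label{eqn_E}
E_\tau(u_{ij}) = \sum_{k,l} \tau(u_{lj}u_{ki}^*)\, u_{kl}.
\end{equation}
In particular, $E_h$ is a conditional expectation of $A$ onto $A_\ch$.
\item For every $x \in A$, we have $\|x - E_\tau x\| \le \|\Delta_{\max}(x) - \sigma\Delta_{\max}(x)\|$.
\item If $\tau$ is amenable, then $\|x - E_\tau x\| \le \|\Delta(x) - \sigma\Delta(x)\|$ for every $x \in A$. In particular, $E_\tau$ fixes $A_\cen$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
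By definition, for $y \in \mc A$ we have
\begin{equation} \label{eqn_Lambda}
\Lambda_\tau(u_{ij} \otimes y) = \sum_l \tau(u_{lj}\kappa(y))\, u_{il}.
\end{equation}

(1): Since $\sigma\Delta(u_{ij}) = \sum_k u_{kj} \otimes u_{ik}$ and $\kappa(u_{ik}) = u_{ki}^*$, formula \eqref{eqn_Lambda} gives \eqref{eqn_E}. For $\tau = h$, the relations \eqref{eqn_orth} turn this into
\[
E_h(u^\alpha_{ij}) = \delta_{i,j}\, d_\alpha^{-1}\chi_\alpha.
\]
So $E_h$ is a UCP map with range in $A_\ch$ which fixes each $\chi_\alpha$.

(2): Using \eqref{eqn_Lambda} and the unitarity of $[u_{ij}]$, we find
\[
\Lambda_\tau\Delta_{\max}(u_{ij}) = \sum_l \tau\Big(\sum_k u_{lk}u_{jk}^*\Big) u_{il} = u_{ij}.
\]
Hence $\Lambda_\tau \circ \Delta_{\max} = \id_A$, and so
\begin{equation} \label{eqn_difference}
x - E_\tau x = \Lambda_\tau\big(\Delta_{\max}(x) - \sigma\Delta_{\max}(x)\big) \qquad (x \in A).
\end{equation}
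The inequality follows because $\Lambda_\tau$ is a contraction.

(3): If $\mu_\tau$ is a state on $A \otimes A$, then $(\id \otimes \mu_\tau) \circ (\Delta \otimes \id)$ is a UCP map $A \otimes A \to A$ which agrees with $\Lambda_\tau$ on $\mc A \otimes_{\mathrm{alg}} \mc A$. So $\Lambda_\tau$ factors through the quotient map $A \otimes_{\max} A \to A \otimes A$. This quotient map sends $\Delta_{\max}(x) - \sigma\Delta_{\max}(x)$ to $\Delta(x) - \sigma\Delta(x)$, and we conclude by \eqref{eqn_difference}.
\end{proof}

\begin{rem} \label{rem_compare}
For $\tau = h$, formula \eqref{eqn_Lambda} becomes
\[
\Lambda_h(u^\alpha_{ij} \otimes u^\beta_{kl}) = d_\alpha^{-1}\delta_{\alpha,\beta}\delta_{j,k}\, u^\alpha_{il}.
\]
This is the left inverse of the coproduct computed in \cite[Lemma 3.9]{Br}, where it is shown to be bounded on $C_r(\G) \otimes C_r(\G)$. Inserting that fact in the proof above recovers Lemeux's theorem. The boundedness of $E_h$ is likewise a form of \cite[Theorem 3.7]{Br}: for a state $\psi$ on $A_\ch$, convolution by $\psi \circ E_h$ multiplies $u^\alpha_{ij}$ by $\psi(\chi_\alpha)/d_\alpha$. On the full algebra, however, $\epsilon \circ \Lambda_h = \mu_h$. So $\Lambda_h$ is bounded on $A \otimes A$ \textit{only if} $\G$ has the factorization property.
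\end{rem}

\begin{cor} \label{cor_density}
Let $\G$ be a CQG of Kac type and $A = C_u(\G)$.
\begin{enumerate}
\item $A_\ch = \{x \in A : \Delta_{\max}(x) = \sigma\Delta_{\max}(x)\}$.
\item If $\G$ has the factorization property, then $A_\cen = A_\ch$. More precisely,
\[
\mathrm{dist}(x, A_\ch) \le \|\Delta(x) - \sigma\Delta(x)\| \qquad (x \in A).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Each $\Delta_{\max}(\chi_\alpha)$ is flip invariant, which gives one inclusion in (1). Everything else follows from Theorem \ref{thm_averaging} with $\tau = h$.
\end{proof}

\begin{cor} \label{cor_free}
For every $N \ge 2$, the equality $A_\cen = A_\ch$ holds in the full C$^\ast$-algebras of $O_N^+$, $U_N^+$ and $S_N^+$. In particular, the class functions in $C_u(O_N^+)$ are exactly the continuous functions of the fundamental character, and they form a copy of $C([-N,N])$.
\end{cor}

\begin{proof}
The duals of these quantum groups are residually finite, by \cite{Ch} for $O_N^+$ and $U_N^+$ and by \cite{BrChFr} for $S_N^+$. Residual finiteness implies the factorization property \cite{BhBrChWa}, so Corollary \ref{cor_density} applies. The description of $A_\ch$ for $O_N^+$ is \cite[Corollary 4.3]{Br}.
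\end{proof}

\section{A Full C$^\ast$-Algebra in Which the Characters Are Not Dense} \label{section_counter}

Theorem \ref{thm_averaging} guarantees that class functions are invariant under conjugation by amenable traces. This suggests looking for a quantum group with two points which are conjugate, but not by means of any amenable trace. Our two points will be the $3$-cycles of $S_3$, which are conjugate only by odd permutations.

\subsection{The Construction}

Fix a discrete group $\Sigma$ and a central element $z \in \Sigma$ of order two. Let $c \in S_3$ be a $3$-cycle.

\begin{notat}
Let $e_\pm = (1 \pm z)/2$. These are central projections in $C^*(\Sigma)$. For $g \in S_3$, put $e_g = e_+$ if $g$ is even and $e_g = e_-$ if $g$ is odd.
\end{notat}

The Hopf $\ast$-algebra $\C[\Sigma] \otimes C(S_3)$ of $\widehat\Sigma \times S_3$ contains the central group-like symmetry $z \otimes \sgn$. The ideal generated by $z \otimes \sgn - 1$ is therefore a Hopf $\ast$-ideal. The quotient $\mc A$ defines a closed quantum subgroup
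\[
\G(\Sigma,z) \subset \widehat\Sigma \times S_3,
\]
which is of Kac type because the identity $\kappa^2 = \id$ passes to quotients. Viewing elements of $\C[\Sigma] \otimes C(S_3)$ as functions on $S_3$, we identify $\mc A$ with $\bigoplus_{g \in S_3} e_g\C[\Sigma]$. Its enveloping C$^\ast$-algebra is
\[
A = C_u(\G(\Sigma,z)) = \bigoplus_{g \in S_3} e_g C^*(\Sigma),
\]
and we write $x(g)$ for the components of $x \in A$. Accordingly
\[
A \otimes A = \bigoplus_{g,g' \in S_3} e_gC^*(\Sigma) \otimes e_{g'}C^*(\Sigma),
\]
and the coproduct is
\begin{equation} \label{eqn_coproduct}
\Delta(x)(g,g') = (e_g \otimes e_{g'})\,\Delta_\Sigma(x(gg')).
\end{equation}

For $s \in \Sigma$ and an irreducible unitary representation $V$ of $S_3$, the elements
\begin{equation} \label{eqn_irreps}
u^{s,V}_{ij}(g) = V_{ij}(g)\, e_g s
\end{equation}
form a unitary corepresentation of $\G(\Sigma,z)$. Let $s$ run through a set of coset representatives for $\Sigma/\langle z \rangle$. Then the elements $e_g s$ form a basis of $e_g\C[\Sigma]$ for each $g$, so the elements \eqref{eqn_irreps} form a basis of $\mc A$. These corepresentations are therefore irreducible and pairwise inequivalent, and they exhaust the irreducibles.

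The difference between $A_\cen$ and $A_\ch$ will be measured by the closed ideal
\begin{equation} \label{eqn_J}
J = \{b \in e_+C^*(\Sigma) : (e_- \otimes e_-)\Delta_\Sigma(b) = 0 \text{ in } C^*(\Sigma) \otimes C^*(\Sigma)\}.
\end{equation}

\begin{prop} \label{prop_description}
Let $x \in A$.
\begin{enumerate}
\item $x \in A_\ch$ if and only if $x$ is constant on the transpositions and $x(c) = x(c^{-1})$.
\item $x \in A_\cen$ if and only if $x$ is constant on the transpositions and $x(c) - x(c^{-1}) \in J$.
\end{enumerate}
In particular, $A_\cen = A_\ch$ if and only if $J = 0$.
\end{prop}

\begin{proof}
(1): The characters of the corepresentations \eqref{eqn_irreps} are the functions $g \mapsto \mathrm{Tr}(V(g))\, e_g s$. They span the elements of $\mc A$ which are constant on the conjugacy classes of $S_3$, and we take closures.

(2): Since $\sigma\Delta_\Sigma = \Delta_\Sigma$, formula \eqref{eqn_coproduct} shows that $x \in A_\cen$ if and only if
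\begin{equation} \label{eqn_condition}
(e_g \otimes e_{g'})\,\Delta_\Sigma\big(x(gg') - x(g'g)\big) = 0 \qquad (g,g' \in S_3).
\end{equation}
Suppose that $g'$ is even, and apply $\id \otimes \epsilon$, where $\epsilon$ is the trivial character of $C^*(\Sigma)$. As $\epsilon(e_+) = 1$ and $e_g = e_{gg'} = e_{g'g}$, we see that \eqref{eqn_condition} holds for the pair $(g,g')$ if and only if $x(gg') = x(g'g)$. By symmetry, the same is true when $g$ is even. Together, these conditions say that $x$ is invariant under conjugation by even permutations. This means that $x$ is constant on the transpositions.

It remains to consider odd $g$ and $g'$. If $g = g'$, the condition is void. Otherwise $\{gg', g'g\} = \{c, c^{-1}\}$, and the condition says that $x(c) - x(c^{-1}) \in J$.
\end{proof}

\subsection{The Density Criterion}

We can now decide Woronowicz's question for all of the algebras $C_u(\G(\Sigma,z))$.

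\begin{thm} \label{thm_criterion}
Let $\Sigma$ be a discrete group, let $z \in \Sigma$ be central of order two, and let $A = C_u(\G(\Sigma,z))$. The following conditions are equivalent.
\begin{enumerate}
\item $A_\cen = A_\ch$.
\item There is an amenable trace $\tau$ on $C^*(\Sigma)$ with $\tau(z) = -1$.
\end{enumerate}
\end{thm}

\begin{proof}
$(2) \Rightarrow (1)$: The trace $\tau$ is supported on $e_-C^*(\Sigma)$. Fix a transposition $r \in S_3$. Then $\tau'(x) = \tau(x(r))$ is an amenable trace on $A$. For the corepresentation $u = u^{s,V}$ of \eqref{eqn_irreps}, we have
\[
\tau'(u_{lj}u_{ki}^*) = V_{lj}(r)\overline{V_{ki}(r)}.
\]
So \eqref{eqn_E} gives
\[
(E_{\tau'}u_{ij})(g) = \big(V(r)^*V(g)V(r)\big)_{ij}\, e_g s = u_{ij}(r^{-1}gr).
\]
By linearity and continuity, $(E_{\tau'}x)(g) = x(r^{-1}gr)$ for all $x \in A$. If $x \in A_\cen$, then $E_{\tau'}x = x$ by Theorem \ref{thm_averaging}(3), and hence $x(c) = x(c^{-1})$. Proposition \ref{prop_description} now shows that $x \in A_\ch$.

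$(1) \Rightarrow (2)$: By Proposition \ref{prop_description}, we have $J = 0$. So the unital $\ast$-homomorphism
\[
\Theta : e_+C^*(\Sigma) \to e_-C^*(\Sigma) \otimes e_-C^*(\Sigma), \qquad \Theta(b) = (e_- \otimes e_-)\Delta_\Sigma(b),
\]
is injective. The trivial character $\epsilon$ restricts to a state on $e_+C^*(\Sigma)$. Extend the state $\epsilon \circ \Theta^{-1}$ from the range of $\Theta$ to $e_-C^*(\Sigma) \otimes e_-C^*(\Sigma)$, and regard the extension as a state $\psi$ on $C^*(\Sigma) \otimes C^*(\Sigma)$ supported on $e_- \otimes e_-$. Since $\Theta(e_+s) = e_-s \otimes e_-s$, we have
\[
\psi(z \otimes 1) = -1, \qquad \psi(s \otimes s) = 1 \quad (s \in \Sigma).
\]
The unitaries $s \otimes s$ therefore lie in the multiplicative domain of $\psi$.

Put $\tau(a) = \psi(a \otimes 1)$. Conjugating by $s \otimes s$ gives $\tau(sas^{-1}) = \tau(a)$, so $\tau$ is a trace, and $\tau(z) = -1$. Moreover,
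\[
\psi(a \otimes s) = \psi\big((as^{-1} \otimes 1)(s \otimes s)\big) = \tau(a\kappa(s)).
\]
Thus $\mu_\tau$ agrees with $\psi$ on the algebraic tensor product. As $\psi$ is a state on the minimal tensor product, $\tau$ is amenable.
\end{proof}

\subsection{The Kazhdan Case}

Suppose now that $\Sigma$ has property (T). Then $\Sigma$ is finitely generated, and $C^*(\Sigma)$ contains the \textit{Kazhdan projection} $p \neq 0$. It is characterized by the fact that, in every unitary representation of $\Sigma$, it acts as the orthogonal projection onto the invariant vectors \cite{AkWa, Va}. In particular $zp = p$, so $p \in e_+C^*(\Sigma)$.

\begin{lem} \label{lem_Kazhdan}
If $\Sigma$ has property (T) and $z$ is trivial in every finite quotient of $\Sigma$, then $p \in J$.
\end{lem}

\begin{proof}
Finitely generated linear groups are residually finite by Mal'cev's theorem. Hence $z$ acts trivially in every finite dimensional unitary representation of $\Sigma$.

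Let $\pi$ be a faithful representation of $e_-C^*(\Sigma)$ on a Hilbert space $H$. We view it as a unitary representation of $\Sigma$ with $\pi(z) = -1$. The minimal tensor product $e_-C^*(\Sigma) \otimes e_-C^*(\Sigma)$ acts faithfully on $H \otimes H$, and there $(e_- \otimes e_-)\Delta_\Sigma(p)$ is the projection onto the $(\pi \otimes \pi)$-invariant vectors.

A nonzero invariant vector corresponds to a nonzero Hilbert--Schmidt operator $T : \overline H \to H$ intertwining $\overline\pi$ and $\pi$. The compact operator $TT^*$ then commutes with $\pi$, and an eigenspace for a nonzero eigenvalue is a finite dimensional subrepresentation on which $z$ acts as $-1$. This is impossible. So $(e_- \otimes e_-)\Delta_\Sigma(p) = 0$.
\end{proof}

\begin{cor} \label{cor_Kazhdan}
If $\Sigma$ has property (T), then $C_u(\G(\Sigma,z))$ satisfies $A_\cen = A_\ch$ if and only if $z$ is nontrivial in some finite quotient of $\Sigma$.
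\end{cor}

\begin{proof}
If $z$ is nontrivial in a finite quotient, then it acts as $-1$ in some irreducible representation of that quotient. The normalized trace of this representation is amenable, and Theorem \ref{thm_criterion} applies. Otherwise $J \neq 0$ by Lemma \ref{lem_Kazhdan}, and Proposition \ref{prop_description} applies.
\end{proof}

To obtain an example, we use the following theorem. Recall that the fundamental group of $\Sp_4(\R)$ is $\Z$.

\begin{thm}[\cite{De}] \label{thm_Deligne}
Let $\widetilde\Gamma$ be the inverse image of $\Sp_4(\Z)$ in the universal cover of $\Sp_4(\R)$, so that there is a central extension
\[
1 \to \Z \to \widetilde\Gamma \to \Sp_4(\Z) \to 1.
\]
Then every finite index subgroup of $\widetilde\Gamma$ contains $2\Z$.
\end{thm}

We can now answer Woronowicz's question. A CQG is a \textit{quantum permutation group} if it is a closed quantum subgroup of some $S_N^+$. Equivalently, $\mc A$ is generated by the entries of a magic corepresentation, that is, one whose entries are projections summing to $1$ along each row and each column.

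\begin{thm} \label{thm_counterexample}
Let $\Sigma = \widetilde\Gamma/4\Z$, let $z \in \Sigma$ be the class of $2 \in \Z$, and let $\G = \G(\Sigma,z)$. Then $\G$ is a quantum permutation group, and in particular a compact matrix quantum group of Kac type. Its full C$^\ast$-algebra $A$ contains a projection $x \in A_\cen$ with
\[
\mathrm{dist}(x, A_\ch) = \tfrac12.
\]
\end{thm}

\begin{proof}
The group $\Sp_4(\Z)$ has property (T), and hence so does its finite extension $\Sigma$ (see \cite[Sections 1.5 and 1.7]{BeHaVa}). The element $z$ is central of order two. By Theorem \ref{thm_Deligne}, it is trivial in every finite quotient of $\Sigma$. So $p \in J$ by Lemma \ref{lem_Kazhdan}.

Define $x \in A$ by $x(c) = p$ and $x(g) = 0$ for $g \neq c$. This is a projection, and it is a class function by Proposition \ref{prop_description}(2). If $y \in A_\ch$, then $y(c) = y(c^{-1})$, so
\[
\|x - y\| \ge \max\{\|p - y(c)\|, \|y(c)\|\} \ge \tfrac12.
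\]
Equality holds for $y = \frac12 \cdot 1$.

It remains to see that $\G$ is a quantum permutation group. The group $\Sp_4(\Z)$ is generated by finitely many symplectic transvections. Each of them lies in a copy of $\SL_2(\Z)$, which is generated by two elements of finite order. Since the kernel of $\Sigma \to \Sp_4(\Z)$ is finite, $\Sigma$ is generated by finitely many elements of finite order. If $s$ is one of them and has order $n$, then its spectral projections $(p_k)_{k \in \Z/n\Z}$ form a magic corepresentation $[p_{i-j}]$ of $\widehat\Sigma$. The direct sum of these corepresentations and the permutation representation of $S_3$ is a magic corepresentation of $\widehat\Sigma \times S_3$ whose entries generate its Hopf $\ast$-algebra. Its image in $\mc A$ has the same properties.
\end{proof}

\begin{rem}
The projection $x$ vanishes in $C_r(\G)$, because the regular representation of the infinite group $\Sigma$ has no invariant vectors. This is consistent with \cite{Le}. By Corollary \ref{cor_density}(1), the element $\Delta_{\max}(x) - \sigma\Delta_{\max}(x)$ is nonzero, and it lies in the kernel of $A \otimes_{\max} A \to A \otimes A$.
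\end{rem}

\section{The Reduced C$^\ast$-Algebras and Other Completions} \label{section_reduced}

We now leave the full C$^\ast$-algebra. We first show that \eqref{eqn_question} is not inherited by intermediate completions, and then turn to reduced C$^\ast$-algebras outside the Kac case.

\subsection{An Intermediate Completion of $O_N^+$}

Both canonical completions of $O_N^+$ satisfy \eqref{eqn_question}, by \cite{Le} and Corollary \ref{cor_free}. The completion below is a variant of the procedure of Kyed and So\l tan \cite{KySo} for adjoining a counit to a reduced C$^\ast$-algebra. It gives a counterexample much more cheaply than Section \ref{section_counter}, at the price of a non-canonical norm.

\begin{prop} \label{prop_exotic}
For $N \ge 3$, the algebra $A = C_r(O_N^+) \oplus C(O_N)$ is a completion of $O_N^+$, and $A_\cen \neq A_\ch$.
\end{prop}

\begin{proof}
Let $\pi_h : \mc A \to C_r(O_N^+)$ be the regular representation, and let $\pi : \mc A \to C(O_N)$ be restriction to the classical subgroup. The closure of $(\pi_h \oplus \pi)(\mc A)$ surjects onto both summands of $A$, so it is their fibre product over a common quotient. That quotient is commutative. It must be zero, since $O_N^+$ is not co-amenable \cite{Ba} and so $C_r(O_N^+)$ has no one-dimensional representation. Hence $\mc A$ is dense in $A$.

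By the absorption property of the regular representation, the three maps
\[
(\pi_h \otimes \pi_h)\Delta, \qquad (\pi_h \otimes \pi)\Delta, \qquad (\pi \otimes \pi_h)\Delta
\]
extend continuously to $C_r(O_N^+)$. The fourth map, $(\pi \otimes \pi)\Delta$, is $\pi$ followed by the coproduct of $C(O_N)$. Thus $\Delta$ extends to $A$. For $f \in C(O_N)$, the only nonzero component of $\Delta(0,f)$ is the function $(g,g') \mapsto f(gg')$, and therefore $(0,\det) \in A_\cen$.

On the other hand, each character of $O_N^+$ is a polynomial in the fundamental one (see \cite[Theorem 4.1]{Br}). So the second component of any element of $A_\ch$ is a function of the trace. A reflection in a hyperplane and a rotation of a plane by $\pi/2$ both have trace $N - 2$, and their determinants differ. Hence $(0,\det) \notin A_\ch$.
\end{proof}

\subsection{The Case of Lie Type Fusion Rules}

Let $K$ be a compact connected Lie group with maximal torus $T$, Weyl group $W$, weight lattice $X = \widehat T$ and dominant weights $X_+$. Write $e^\lambda$ for the character of $T$ given by $\lambda \in X$, write $\chi^K_\lambda$ for the irreducible character of $K$ with highest weight $\lambda \in X_+$, and let $\rho$ be half the sum of the positive roots. We say that a CQG $\G$ \textit{has the fusion rules of $K$} if its irreducible corepresentations can be labelled by $X_+$ in such a way that $\chi_\lambda \mapsto \chi^K_\lambda$ extends to a $\ast$-isomorphism between the linear spans of the characters.

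\begin{thm} \label{thm_Lie}
If $\G$ has the fusion rules of a compact connected Lie group, then $A = C_r(\G)$ satisfies $A_\cen = A_\ch$.
\end{thm}

No averaging map is used here. Instead we let $A_\cen$ act on the closed span $H_0 \subset L^2(\G)$ of the vectors $\hat\chi_\lambda$. Sending $\hat\chi_\lambda$ to $\chi^K_\lambda$ identifies $H_0$ with the space of square integrable class functions on $K$. By Weyl's integration formula, the bounded measurable class functions on $K$ form the algebra $L^\infty(T)^W$.

\begin{lem} \label{lem_symbol}
The algebra $A_\cen$ leaves $H_0$ invariant and acts faithfully on it. Each $x \in A_\cen$ acts as multiplication by some $f \in L^\infty(T)^W$.
\end{lem}

\begin{proof}
Let $P_\lambda : A \to \mathrm{span}\{u^\lambda_{ij}\}$ be the finite rank map induced by the orthogonal projection in $L^2(\G)$. The identity $(P_\lambda \otimes P_\lambda)\Delta = \Delta P_\lambda$ holds on $\mc A$, and hence on $A$. So if $x \in A_\cen$, then $P_\lambda x = \sum_{i,j} c_{ij}u^\lambda_{ij}$ is again a class function. Comparing the coefficients of $u^\lambda_{ij} \otimes u^\lambda_{kl}$ in $\Delta(P_\lambda x)$ and in its flip gives $\delta_{j,k}c_{il} = \delta_{i,l}c_{kj}$. Thus $P_\lambda x \in \C\chi_\lambda$ for every $\lambda$, and $\hat x \in H_0$.

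Applying this to the class functions $x\chi_\lambda$, we get $xH_0 \subseteq H_0$. The resulting representation of $A_\cen$ is faithful, because $\hat 1 \in H_0$ and $h$ is faithful on $A$.

The elements of $\mc A$ are analytic for the modular group of $h$. So right multiplication by $\chi_\lambda$ is a bounded operator on $L^2(\G)$, and it commutes with $x$. On $H_0$, it acts as multiplication by $\chi^K_\lambda$. These operators generate the maximal abelian subalgebra $L^\infty(T)^W$ of $B(H_0)$, which must therefore contain $x|_{H_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Lie}]
Let $x \in A_\cen$ and let $f$ be as in Lemma \ref{lem_symbol}. It is enough to show that $f$ agrees almost everywhere with a continuous function. Indeed, $f$ is then a uniform limit of linear combinations of the $\chi^K_\lambda$. Since the representation of $A_\cen$ on $H_0$ is isometric, the same combinations of the $\chi_\lambda$ converge to $x$.

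Write $\hat f(\nu) = \int_T f\, \overline{e^\nu}$ for $\nu \in X$. Weyl's character and integration formulas give
\begin{equation} \label{eqn_Weyl}
\langle x\hat\chi_\lambda, \hat\chi_\mu \rangle = \sum_{w \in W} \det(w)\, \hat f\big(\mu + \rho - w(\lambda + \rho)\big) \qquad (\lambda,\mu \in X_+).
\end{equation}
For $n \ge 1$, define a contraction $V_n : L^2(T) \to L^2(\G)$ by setting $V_n e^\lambda = \hat\chi_{\lambda + 2n\rho}$ if $\lambda + 2n\rho \in X_+$, and $V_ne^\lambda = 0$ otherwise. Any fixed $\lambda \in X$ falls under the first case for large $n$. If $w \neq 1$, then $w\rho \neq \rho$. So \eqref{eqn_Weyl} and the Riemann--Lebesgue lemma give
\[
\lim_{n \to \infty} \langle V_n^*xV_n e^\lambda, e^\mu \rangle = \hat f(\mu - \lambda) \qquad (\lambda,\mu \in X).
\]
In other words, $V_n^*xV_n$ converges weakly to the multiplication operator $M_f$ on $L^2(T)$.

Fix $\delta > 0$ and choose $y \in \mc A$ with $\|x - y\| < \delta$. Each highest weight occurring in the tensor product of the representations of $K$ with highest weights $\nu$ and $\lambda$ is the sum of $\lambda$ and a weight of the first factor. Hence there is a finite set $S \subset X$, depending only on $y$, such that $\langle y\hat\chi_\lambda, \hat\chi_\mu \rangle = 0$ whenever $\mu - \lambda \notin S$. Let $Y$ be a weak operator cluster point of the sequence $V_n^*yV_n$. Then
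\[
\|M_f - Y\| \le \delta, \qquad \langle Ye^\lambda, e^\mu \rangle = 0 \quad (\mu - \lambda \notin S).
\]

For $t \in T$, let $D_t$ be the translation operator on $L^2(T)$, so that $D_te^\lambda = e^\lambda(t)e^\lambda$. Since $Y$ has only finitely many nonzero diagonals, the map $t \mapsto D_tYD_t^*$ is norm continuous. As $D_tM_fD_t^* = M_{f(t\,\cdot)}$, we obtain
\[
\limsup_{t \to 1} \|f(t\,\cdot) - f\|_\infty \le 2\delta.
\]
Since $\delta$ was arbitrary, the translates of $f$ depend continuously on $t$ in $L^\infty(T)$. Convolving with a continuous approximate identity then exhibits $f$ as an $L^\infty$-limit of continuous functions.
\end{proof}

\begin{cor}
Let $K$ be a simply connected compact semisimple Lie group and let $0 < q < 1$. Then the characters span a dense subspace of the class functions in $C(K_q)$.
\end{cor}

\begin{proof}
The quantum group $K_q$ has the fusion rules of $K$. It is also co-amenable, so that $C(K_q) = C_u(K_q) = C_r(K_q)$ (see \cite[Chapter 2]{NeTu}).
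\end{proof}

\begin{rem} \label{rem_open}
One case of Woronowicz's question is left open: we do not know whether $A_\cen = A_\ch$ holds in $C_r(\G)$ for every $\G$ of non-Kac type. The class functions of Theorem \ref{thm_counterexample} and Proposition \ref{prop_exotic} are killed by the regular representation, whereas an element of $C_r(\G)$ is determined by its Fourier coefficients. A reduced counterexample would therefore need a different mechanism.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AkWa} C. A. Akemann and M. E. Walter, \textit{Unbounded negative definite functions}, Canad. J. Math. 33 (1981), 862--871.

\bibitem{AlCr} M. Alaghmandan and J. Crann, \textit{Character density in central subalgebras of compact quantum groups}, Canad. Math. Bull. 60 (2017), 449--461.

\bibitem{Ba} T. Banica, \textit{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. 190 (1997), 143--172.

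\bibitem{BeMuTu} E. B\'edos, G. J. Murphy and L. Tuset, \textit{Co-amenability of compact quantum groups}, J. Geom. Phys. 40 (2001), 130--153.

\bibitem{BeHaVa} B. Bekka, P. de la Harpe and A. Valette, \textit{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BhBrChWa} A. Bhattacharya, M. Brannan, A. Chirvasitu and S. Wang, \textit{Property (T), property (F) and residual finiteness for discrete quantum groups}, J. Noncommut. Geom. 14 (2020), 567--589.

\bibitem{BhWa} A. Bhattacharya and S. Wang, \textit{Kirchberg's factorization property for discrete quantum groups}, Bull. Lond. Math. Soc. 48 (2016), 866--876.

\bibitem{Br} M. Brannan, \textit{Approximation properties for free orthogonal and free unitary quantum groups}, J. Reine Angew. Math. 672 (2012), 223--251; arXiv:1103.0264.

\bibitem{BrChFr} M. Brannan, A. Chirvasitu and A. Freslon, \textit{Topological generation and matrix models for quantum reflection groups}, Adv. Math. 363 (2020).

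\bibitem{BrOz} N. P. Brown and N. Ozawa, \textit{C$^\ast$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, American Mathematical Society, 2008.

\bibitem{Ch} A. Chirvasitu, \textit{Topological generation results for free unitary and orthogonal groups}, Internat. J. Math. 31 (2020).

\bibitem{CiFrKu} F. Cipriani, U. Franz and A. Kula, \textit{Symmetries of L\'evy processes on compact quantum groups, their Markov semigroups and potential theory}, J. Funct. Anal. 266 (2014), 2789--2844.

\bibitem{DaKrVo} M. Daws, J. Krajczok and C. Voigt, \textit{Averaging multipliers on locally compact quantum groups}, arXiv:2312.13626.

\bibitem{DeFrYa} K. De Commer, A. Freslon and M. Yamashita, \textit{CCAP for universal discrete quantum groups}, Comm. Math. Phys. 331 (2014), 677--701.

\bibitem{De} P. Deligne, \textit{Extensions centrales non r\'esiduellement finies de groupes arithm\'etiques}, C. R. Acad. Sci. Paris S\'er. A-B 287 (1978), A203--A208.

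\bibitem{FrSkWa} A. Freslon, A. Skalski and S. Wang, \textit{Tracial central states on compact quantum groups}, J. Funct. Anal. (2025).

\bibitem{Ki} E. Kirchberg, \textit{Discrete groups with Kazhdan's property T and factorization property are residually finite}, Math. Ann. 299 (1994), 551--563.

\bibitem{KrRu} J. Kraus and Z.-J. Ruan, \textit{Approximation properties for Kac algebras}, Indiana Univ. Math. J. 48 (1999), 469--535.

\bibitem{KySo} D. Kyed and P. M. So\l tan, \textit{Property (T) and exotic quantum group norms}, J. Noncommut. Geom. 6 (2012), 773--800.

\bibitem{Le} F. Lemeux, \textit{Haagerup approximation property for quantum reflection groups}, Proc. Amer. Math. Soc. 143 (2015), 2017--2031.

\bibitem{NeTu} S. Neshveyev and L. Tuset, \textit{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, 2013.

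\bibitem{Va} A. Valette, \textit{Minimal projections, integrable representations and property (T)}, Arch. Math. (Basel) 43 (1984), 397--406.

\bibitem{Wo} S. L. Woronowicz, \textit{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987), 613--665.

\end{thebibliography}

\end{document}
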